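\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{parskip, fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand\CA{{\mathcal A}}
\newcommand\CB{{\mathcal B}}
\newcommand\CC{{\mathcal C}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBK{{\mathbb K}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\R{{\varrho}}
\newcommand\Ab{{\overline A}}
\newcommand\ext{{\textstyle\bigwedge}}
\newcommand\Poin{\operatorname{Poin}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\ini{\operatorname{in}}
\newcommand\ann{\operatorname{ann}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{question}[equation]{Question}
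\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\subjclass[2020]{Primary 52C35, 16S37; Secondary 13P10, 05B35}
\keywords{Orlik-Solomon algebra, Koszul algebra, nice arrangement,
quadratic Gr\"obner basis, LG-quadratic algebra}

\begin{document}

\title[An Addition Theorem for Koszul Orlik-Solomon Algebras]
{An Addition Theorem for Koszul Orlik-Solomon Algebras and
Arrangements without quadratic Gr\"obner Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an addition theorem for the Koszul property of Orlik-Solomon
algebras, modelled on the addition-deletion theorem of Hoge and R\"ohrle
for nice arrangements. It gives a family of complex line arrangements with
Koszul Orlik-Solomon algebras.

We show that infinitely many of these algebras have no quadratic Gr\"obner
basis in any system of coordinates. Moreover, infinitely many are not
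LG-quadratic: they are not even quotients of algebras with such a basis by
regular sequences of linear forms. This settles the coordinate-free form of a
question of Shelton and Yuzvinsky, whose original form was recently answered
by Le, Lowen and McCullough.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CA$ be a central arrangement of hyperplanes in $\BBC^\ell$ and let
$\BBK$ be a field. The cohomology ring of the complement of $\CA$ with
coefficients in $\BBK$ is the \emph{Orlik-Solomon algebra} $A(\CA)$, a
quotient of the exterior algebra on generators $a_H$ for $H \in \CA$,
\cite{OT}. By work of Papadima and Yuzvinsky \cite{PY}, the complement is a
rational $K(\pi,1)$-space exactly when $A(\CA)$ is Koszul over $\BBQ$.

The usual way to prove that an algebra is Koszul is to find a Gr\"obner basis
of quadrics for its defining ideal. With respect to the generators $a_H$, such
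a basis exists if and only if $\CA$ is supersolvable, by Bj\"orner and Ziegler
\cite{BZ} and Peeva \cite{Pe}. In 1997, Shelton and Yuzvinsky \cite{SY} asked
whether this accounts for all Koszul Orlik-Solomon algebras. Recently, Le,
Lowen and McCullough \cite{LLM} showed that it does not. They used modular
flats and a theorem of Falk and Proudfoot \cite{FP} to construct
non-supersolvable arrangements with $A(\CA)$ Koszul.

However, the Koszul property belongs to the algebra, while the criterion above
refers to one particular presentation. An algebra is \emph{G-quadratic} if it
has a quadratic Gr\"obner basis after some linear change of coordinates. It is
\emph{LG-quadratic} if it is the quotient of a G-quadratic algebra by a regular
sequence of linear forms, see \cite{Co}, \cite{MM} and
Definition \ref{def:lg}. For $A(\CA)$ we have
\begin{equation}
\label{eq:chain}
\text{supersolvable} \implies \text{G-quadratic} \implies
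\text{LG-quadratic} \implies \text{Koszul}.
\end{equation}
The failure of supersolvability does not rule out the two middle properties.
For instance, the parallel connections in \cite{LLM} are LG-quadratic, see
Remark \ref{rem:classes}. So the following coordinate-free form of the question
of Shelton and Yuzvinsky remains.

\begin{question}
\label{q:main}
Is every Koszul Orlik-Solomon algebra G-quadratic? Is it at least LG-quadratic?
\end{question}

We answer both parts in the negative. The second part is the harder one, since
the algebra to be excluded may have any number of additional generators.
Koszul algebras which are not LG-quadratic were found by Conca \cite{Co} in the
commutative case and by McCullough and Mere \cite{MM} among quotients of
exterior algebras. Those examples are detected by their Hilbert series.
Our examples have the Hilbert series of a supersolvable arrangement, so a
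different obstruction is required.

We first need a supply of Koszul algebras. Hoge and R\"ohrle \cite{HR} showed
that a tensor factorization of an Orlik-Solomon algebra persists when a
hyperplane $H$ is added to one block of the underlying nice partition, provided
that restriction to $H$ maps the remaining blocks bijectively onto a nice
partition of the restricted arrangement. We use this mechanism for several
hyperplanes at once, and we allow each of them to be added to a
\emph{different} factorization of the initial arrangement. We do not ask for a
factorization of the resulting arrangement, but we retain the Koszul property.

\begin{theorem}
\label{thm:add}
Let $\CB \subseteq \CA$ be arrangements in $\BBC^3$, with $\CB$ supersolvable
of rank $3$. Suppose that for each $H \in \CA \setminus \CB$,
\begin{itemize}
\item[(i)] $H$ contains a modular element of rank $2$ of the lattice $L(\CB)$, and
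\item[(ii)] the restriction map $\R_H : \CB \to \CA^H$, $K \mapsto K \cap H$, is onto.
\end{itemize}
Then $A(\CA)$ is Koszul over every field.
\end{theorem}

A version in arbitrary rank is given in Theorem \ref{thm:add-general}.
We apply Theorem \ref{thm:add} to the following arrangements. They lie between
the reflection arrangements of the monomial groups $G(r,1,3)$ and $G(2r,1,3)$.

\begin{defn}
\label{def:family}
Let $r \ge 2$ and let $\zeta$ be a primitive $2r$-th root of unity.
Let $D = (D_1,D_2,D_3)$ be a triple of subsets of $\BBZ/2r$, each containing all
even residues, and let $k_i$ be the number of odd residues in $D_i$.
With subscripts read modulo $3$, let $\CA(D)$ consist of the hyperplanes
\[
E_i := \ker x_i \quad \text{and} \quad
H_i^c := \ker(x_{i+1} - \zeta^c x_{i+2}), \qquad 1 \le i \le 3,\ c \in D_i .
\]
\end{defn}

\begin{theorem}
\label{thm:family}
For every $D$, the algebra $A(\CA(D))$ is Koszul over every field, and
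\[
\pi(\CA(D),t) = (1+t)\bigl(1+(2r+1)t\bigr)\bigl(1+(r+1+k_1+k_2+k_3)t\bigr).
\]
\end{theorem}

Our main result is the following answer to Question \ref{q:main}.

\begin{theorem}
\label{thm:main}
Suppose that $k_1+k_2+k_3 = r$.
\begin{itemize}
\item[(i)] If at least two of the $k_i$ are non-zero, then $A(\CA(D))$ is not
G-quadratic over any field.
\item[(ii)] If $r \ge 73$ is prime and $k_i \ge \lfloor r/3 \rfloor$ for each $i$,
then $A(\CA(D))$ is not LG-quadratic over any field of characteristic $0$.
\end{itemize}
\end{theorem}

There is also an arrangement of eleven planes defined over $\BBQ$ whose
Orlik-Solomon algebra is Koszul but not G-quadratic, see
Example \ref{ex:rational}. We have not tried to optimize the bound in part (ii).
Corollary \ref{cor:rank} extends the result to every rank $\ell \ge 3$.

The idea for part (i) is that a quadratic Gr\"obner basis would split the
variables into two classes, and the three large pencils of $\CA(D)$ cannot be
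distributed among two classes. For part (ii) we determine the shape of every
algebra having $A(\CA(D))$ as a quotient by a regular sequence. It turns out
that at most four of the additional generators are involved in the relations,
and the argument for part (i) can absorb an error of that size.

In Section \ref{sec:prelim} we collect the notions and known results that we use.
Theorems \ref{thm:add} and \ref{thm:family} are proved in
Sections \ref{ssec:add} and \ref{ssec:examples}, and
Theorem \ref{thm:main}(i) in Section \ref{ssec:gq}.
Section \ref{ssec:lifts} describes the lifts along regular sequences, and
Section \ref{ssec:lg} completes the proof of Theorem \ref{thm:main}(ii).

\section{Recollections and Preliminaries}
\label{sec:prelim}

\subsection{Orlik-Solomon Algebras}

Our reference for arrangements is \cite{OT}. We write $L(\CA)$ for the
intersection lattice, $\CA_X$ for the localization and $\CA^X$ for the
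restriction at $X \in L(\CA)$. The Hilbert series of a graded vector space $M$
is $\Poin(M,t)$, so that $\Poin(A(\CA),t)$ is the Poincar\'e polynomial
$\pi(\CA,t)$.

Let $(\CA,\CA',\CA'')$ be the triple of $H \in \CA$. The assignment
$a_K \mapsto a_{K \cap H}$ defines a surjective algebra homomorphism
$A(\CA') \to A(\CA'')$. By \cite[Thm.\ 3.65]{OT} there is an exact sequence of
graded $A(\CA')$-modules
\begin{equation}
\label{eq:ses}
0 \to A(\CA') \to A(\CA) \to A(\CA'')(-1) \to 0 .
\end{equation}

Let $V \subseteq A(\CA)_1$ be the span of the differences $a_H - a_K$, and let
$\Ab(\CA) = \ext V/I$ be the subalgebra generated by $V$. For any $H \in \CA$,
\begin{equation}
\label{eq:reduced}
A(\CA) = \Ab(\CA) \otimes \ext(\BBK a_H), \quad \text{so} \quad
A(\CA)/(a_H) \cong \Ab(\CA).
\end{equation}

For $\CA$ in $\BBC^3$ we use projective language: hyperplanes are \emph{lines},
elements of $L(\CA)$ of rank $2$ are \emph{points}, and $|\CA_p|$ is the
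\emph{multiplicity} of the point $p$. Let $V_p$ be the span of the $a_H - a_K$
with $H,K \in \CA_p$. Then $\dim V_p = |\CA_p|-1$, and $V_p \cap V_q = 0$ for
$p \ne q$. The quadratic relations of both $A(\CA)$ and $\Ab(\CA)$ are
\begin{equation}
\label{eq:I2}
I_2 = \bigoplus_p \ext^2 V_p .
\end{equation}
For $u = \sum c_H a_H$ put $u_p := \sum_{H \in \CA_p} c_H a_H$.
The next fact is standard, cf.\ \cite{Fa}.

\begin{lemma}
\label{lem:local}
Let $u,w \in A(\CA)_1$ with $uw = 0$. If the coefficients of $u_p$ have non-zero
sum, then $w_p$ is a multiple of $u_p$.
\end{lemma}

\begin{proof}
Since $A(\CA)_2 = \bigoplus_p A(\CA_p)_2$, we have $u_p w_p = 0$. Fix
$H \in \CA_p$ and write $u_p = u' + \xi a_H$ and $w_p = w' + \eta a_H$ with
$u',w' \in V_p$. Then $u_pw_p = a_H(\xi w' - \eta u')$, so $\xi w' = \eta u'$ by
\eqref{eq:reduced}. As $\xi \neq 0$, the claim follows.
\end{proof}

\subsection{Nice Arrangements}

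For a set $\tau$ of hyperplanes let $[\tau] := \BBK + \sum_{H \in \tau}\BBK a_H$.
By a theorem of Terao \cite{Te}, a partition $(\tau_1,\ldots,\tau_s)$ of $\CB$ is
\emph{nice} if and only if multiplication
$[\tau_1] \otimes \cdots \otimes [\tau_s] \to A(\CB)$ is bijective.
We only need the supersolvable case in rank $3$. There, a point $X$ is
\emph{modular} if any two lines of $\CB \setminus \CB_X$ meet on a line of $\CB_X$.

\begin{proposition}[{\cite[Thm.\ 3.81]{OT}}]
\label{prop:nice}
Let $X$ be a modular point of the arrangement $\CB$ of rank $3$, and let
$K \in \CB_X$. Then $\tau_1 = \{K\}$, $\tau_2 = \CB_X \setminus \{K\}$,
$\tau_3 = \CB \setminus \CB_X$ is a nice partition of $\CB$.
\end{proposition}

\subsection{Koszul, G-quadratic and LG-quadratic Algebras}

All algebras below are graded quotients $T = \ext W/J$ with $W = T_1$ of finite
dimension. A graded $T$-module $M$ has a \emph{linear resolution} if
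$\Tor_q^T(M,\BBK)$ is concentrated in degree $q$ for each $q$. The algebra $T$ is
\emph{Koszul} if $\BBK$ has a linear resolution. Orlik-Solomon algebras of
supersolvable arrangements are Koszul, \cite{SY}.

\begin{defn}[\cite{MM}]
\label{def:lg}
The algebra $T$ is \emph{G-quadratic} if, for some basis of $W$ and some monomial
order, the initial ideal $\ini(J)$ is generated by quadratic monomials.
An element $z \in T_1$ is \emph{regular} if its annihilator is $zT$. A sequence
$z_1,\ldots,z_s$ is \emph{regular} if each $z_i$ is regular in
$T/(z_1,\ldots,z_{i-1})$. An algebra is \emph{LG-quadratic} if it is isomorphic
to $T/(z_1,\ldots,z_s)$ with $T$ G-quadratic and $z_1,\ldots,z_s$ regular.
\end{defn}

LG-quadratic algebras are Koszul, \cite{MM}. For a regular sequence we have
\begin{equation}
\label{eq:regular}
\Poin(T,t) = (1+t)^s \Poin(T/(z_1,\ldots,z_s),t).
\end{equation}

\subsection{Two Theorems on Graphs}

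The \emph{clique polynomial} of a graph is $\sum_j c_jt^j$, where $c_j$ is the
number of cliques with $j$ vertices. It is the independence polynomial of the
complementary graph.

\begin{theorem}[\cite{KMM}, \cite{Cs}]
\label{thm:simple}
If the complement of a non-empty graph is connected, then its clique polynomial
has a unique root of smallest absolute value, and this root is simple.
\end{theorem}

\begin{theorem}[Gallai \cite{Ga}, cf.\ \cite{GS}]
\label{thm:gallai}
Suppose that the edges of a complete graph with at least two vertices are
coloured so that no triangle has three different colours. Then the vertices can
be partitioned into at least two parts so that at most two colours occur on the
edges joining different parts.
\end{theorem}

\section{Koszul and LG-quadratic Orlik-Solomon Algebras}

\subsection{Addition for Koszul Algebras}
\label{ssec:add}

We start with a change of rings lemma of a well-known kind, cf.\
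\cite[Ch.\ 2, \S 5]{PP}, and include a proof.

\begin{lemma}
\label{lem:rings}
Let $R$ be a Koszul graded subalgebra of $T$. If $\Tor_q^R(T/R,\BBK)$ is
concentrated in degree $q+1$ for each $q \ge 0$, then $T$ is Koszul.
\end{lemma}

\begin{proof}
Let $P$ be the linear free resolution of $\BBK$ over $R$. Put
$C := T \otimes_R P$ and let $N$ be the kernel of the augmentation $C \to \BBK$.
By the long exact sequence for $R \to T \to T/R$, each $H_q(N)$ is concentrated
in degree $q+1$. So as a $T$-module it is a direct sum of copies of $\BBK(-q-1)$.

Suppose that $\Tor_p^T(\BBK,\BBK)$ is concentrated in degree $p$ for all $p<i$.
The spectral sequence
$\Tor^T_p(H_q(N),\BBK) \Rightarrow \Tor^T_{p+q}(N,\BBK)$ shows that
$\Tor^T_{i-1}(N,\BBK)$ is concentrated in degree $i$. So is
$\Tor_i^T(C,\BBK) = H_i(P \otimes_R \BBK)$. The exact sequence
\[
\Tor^T_i(C,\BBK) \to \Tor^T_i(\BBK,\BBK) \to \Tor^T_{i-1}(N,\BBK)
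\]
completes the induction on $i$.
\end{proof}

Here is the addition theorem in arbitrary rank.

\begin{theorem}
\label{thm:add-general}
Let $\CB \subseteq \CA$ and suppose that $A(\CB)$ is Koszul. Suppose that for each
$H \in \CA \setminus \CB$ the restriction map $\R_H : \CB \to \CA^H$ is onto, and
that $A(\CA^H)$ has a linear resolution over $A(\CB)$. Then $A(\CA)$ is Koszul and
\begin{equation}
\label{eq:poin}
\pi(\CA,t) = \pi(\CB,t) + t \sum_{H \in \CA \setminus \CB} \pi(\CA^H,t).
\end{equation}
\end{theorem}

\begin{proof}
Let $\CA \setminus \CB = \{H_1,\ldots,H_n\}$ and
$\CA_i := \CB \cup \{H_1,\ldots,H_i\}$. Since $\R_{H_i}$ is onto, we have
$\CA_i^{H_i} = \CA^{H_i}$. By \eqref{eq:ses}, the $A(\CB)$-module
$A(\CA)/A(\CB)$ has a filtration with successive quotients $A(\CA^{H_i})(-1)$.
This gives \eqref{eq:poin}, and it shows that Lemma \ref{lem:rings} applies to
$A(\CB) \subseteq A(\CA)$.
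\end{proof}

Tensor factorizations provide the required linear resolutions. The next lemma is
the case of rank $3$ of the relation between modular flats and their fibres which
underlies \cite{FP} and \cite{LLM}. We derive it from a nice partition.

\begin{lemma}
\label{lem:linear}
Let $X$ be a modular point of the arrangement $\CB$ of rank $3$ in $\BBC^3$. Let
$H \notin \CB$ be a line through $X$ and put $\CB'' := (\CB \cup \{H\})^H$. Then
$|\CB''| = 1 + |\CB \setminus \CB_X|$, and $A(\CB'')$ has a linear resolution
over $A(\CB)$.
\end{lemma}

\begin{proof}
Let $(\tau_1,\tau_2,\tau_3)$ be the nice partition from
Proposition \ref{prop:nice}. Two lines of $\tau_3$ meet on a line of $\CB_X$, and
such a line meets $H$ only in $X$. So the restriction map
$\tau_1 \cup \tau_3 \to \CB''$ is bijective. This is the condition of \cite{HR}
for adding $H$ to the block $\tau_2$. In particular,
$\pi(\CB'',t) = (1+t)(1+|\tau_3|t)$.

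Let $S := \BBK \oplus V_X \subseteq A(\CB)$. As $V_X^2 = 0$, this is a Koszul
subalgebra. We have $[\tau_1][\tau_2] = A(\CB_X) = S[\tau_1]$, so multiplication
$S \otimes [\tau_1] \otimes [\tau_3] \to A(\CB)$ is onto, and it is bijective for
reasons of dimension. Thus $A(\CB)$ is free over $S$, and
$A(\CB) \otimes_S \BBK$ has Hilbert series $\pi(\CB'',t)$. The surjection
$A(\CB) \to A(\CB'')$ kills $V_X$. Hence
$A(\CB'') \cong A(\CB) \otimes_S \BBK$. Applying $A(\CB) \otimes_S -$ to the
linear resolution of $\BBK$ over $S$ gives the result.
\end{proof}

Condition (ii) of Theorem \ref{thm:add} says that $\CA^H = (\CB \cup \{H\})^H$.
So Theorem \ref{thm:add} follows from Theorem \ref{thm:add-general} and
Lemma \ref{lem:linear}.

\subsection{Applications and Examples}
\label{ssec:examples}

In $\CA(D)$, the lines $E_{i+1}$, $E_{i+2}$ and $H_i^c$ for $c \in D_i$ pass
through a point $p_i$. We put
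\begin{equation}
\label{eq:mi}
m_i := \dim V_{p_i} = r+1+k_i .
\end{equation}
The lines $H_1^{c_1}$, $H_2^{c_2}$, $H_3^{c_3}$ are concurrent if and only if
$c_1+c_2+c_3=0$. We call such a triple of lines of $\CA(D)$, and their common
point, \emph{balanced}. Apart from the $p_i$ and the balanced points, all points
have multiplicity $2$. We call $H_i^c$ \emph{even} or \emph{odd} according to the
parity of $c$.

\begin{proof}[Proof of Theorem \ref{thm:family}]
Let $\CB$ consist of the $E_i$ and the even lines. This is the reflection
arrangement of $G(r,1,3)$. Each $p_i$ is modular in $L(\CB)$, and
\[
\pi(\CB,t) = (1+t)(1+(r+1)t)(1+(2r+1)t).
\]
An odd line $H_i^c$ contains $p_i$. Two odd lines through the same $p_i$ meet on
$E_{i+1}$. Two odd lines $H_i^b$ and $H_j^c$ with $i \ne j$ meet on the line with
index $-b-c$ through the third of the points $p_1,p_2,p_3$, and that line is
even. So Theorem \ref{thm:add} applies. By Lemma \ref{lem:linear}, each odd line
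contains $2r+2$ points, and \eqref{eq:poin} gives the Poincar\'e polynomial.
\end{proof}

\begin{example}
\label{ex:r3}
Let $r = 3$ and $D_i = \{0,1,2,4\}$ for each $i$. Then $\CA(D)$ has $15$ lines.
Table \ref{table} shows the successive additions to $\CB$. Each step uses a
different modular point of $\CB$, and hence a different factorization of
$A(\CB)$. By Terao's Addition-Deletion Theorem \cite[Thm.\ 4.51]{OT}, the table
also shows that $\CA(D)$ is inductively free. The same argument applies to every $D$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}\hline
$\exp \CA'$ & $\alpha_H$ & modular point of $\CB$ & $\exp \CA''$\\ \hline\hline
$1,4,7$ & $x_2 - \zeta x_3$ & $p_1$ & $1,7$\\
$1,5,7$ & $x_3 - \zeta x_1$ & $p_2$ & $1,7$\\
$1,6,7$ & $x_1 - \zeta x_2$ & $p_3$ & $1,7$\\
$1,7,7$ & & & \\ \hline
\end{tabular}
\smallskip
\caption{Induction Table for Example \ref{ex:r3}}
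\label{table}
\end{table}
\end{example}

\subsection{Quadratic Gr\"obner Bases}
\label{ssec:gq}

Let $T = \ext W/J$ be G-quadratic. Fix a basis of $W$, whose elements we call
\emph{variables}, and a monomial order as in Definition \ref{def:lg}.
A monomial is \emph{standard} if it is not in $\ini(J)$. Elements of $\ext W$
whose initial monomials are standard and pairwise distinct have linearly
independent images in $T$.

For a subspace $U \subseteq W$ let $\ini(U)$ be the set of initial variables of
its non-zero elements. Then $|\ini(U)| = \dim U$. A basis of $U$ is
\emph{adapted} if its initial variables are distinct. If $\ini(u) \ne \ini(v)$,
then $\ini(u \wedge v) = \ini(u)\ini(v)$. We write $UU'$ for the span of the
products of elements of $U$ and $U'$ in $T_2$.

\begin{lemma}
\label{lem:join}
Suppose that $\Poin(T,t) = (1+at)^2(1+t)^s$ with $a \ge 2$. Suppose that
$J_2 \subseteq \ext^2 W_0$ for a subspace $W_0 \subseteq W$ of dimension $2a+s_0$.
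Then the variables in $\ini(W_0)$ can be coloured red and blue so that each
colour is used at most $a+s_0$ times, and the product of any red variable with
any blue variable is standard.
\end{lemma}

\begin{proof}
Join two variables by an edge if their product is standard. The standard
monomials are the cliques of this graph, so its clique polynomial is $\Poin(T,t)$.
An adapted basis of $W_0$ shows that the initial monomial of any non-zero element
of $\ext^2W_0$ is a product of variables from $\ini(W_0)$. So the other $s-s_0$
variables are adjacent to all vertices, and the induced graph $\Gamma$ on
$\ini(W_0)$ has clique polynomial $(1+at)^2(1+t)^{s_0}$.

This polynomial is the product of the clique polynomials of the subgraphs of
$\Gamma$ induced on the connected components of its complement. By
Theorem \ref{thm:simple}, none of these factors is divisible by $(1+at)^2$.
Choose a component whose factor is divisible by $1+at$. Colour it red and colour
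the other vertices blue. Each colour class has a clique polynomial of the form
$(1+at)(1+t)^j$ with $j \le s_0$, and so it has $a+j$ vertices.
\end{proof}

Given such a colouring, a non-zero vector in $W_0$ receives the colour of its
initial variable. A subspace is \emph{red} if all its non-zero vectors are red,
and likewise for blue.

\begin{lemma}
\label{lem:colours}
In the situation of Lemma \ref{lem:join}, let $U,U' \subseteq W_0$ be subspaces.
\begin{itemize}
\item[(i)] If $\ini(U)$ has $b$ red and $c$ blue variables, then $\dim UU \ge bc$.
\item[(ii)] If $U$ and $U'$ are both red and $\ini(U+U')$ has $n$ blue variables,
then $\dim (UU + U'U') \ge \binom n2$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), multiply the red vectors of an adapted basis of $U$ by the blue ones.
The products have distinct standard initial monomials.

For (ii), let $S$ be the span of the blue vectors in an adapted basis of $U+U'$.
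It is blue of dimension $n$. Choose linear maps $u : S \to U$ and
$u' : S \to U'$ with $w = u(w) - u'(w)$ for all $w \in S$. If $w \ne 0$, then $w$
is blue, so $u(w)$ and $u'(w)$ are non-zero and their initial terms cancel. In
particular, $u$ is injective.

The functions $w \mapsto \ini(w)$ and $w \mapsto \ini(u(w))$ define two complete
flags in $S$, and any two flags admit a common basis. So $S$ has a basis
$w_1,\ldots,w_n$ for which the blue variables $y_i := \ini(w_i)$ are distinct and
the red variables $v_i := \ini(u(w_i)) = \ini(u'(w_i))$ are distinct. For $i<j$
consider
\[
u(w_i) \wedge u(w_j) - u'(w_i) \wedge u'(w_j)
= w_i \wedge u(w_j) + u'(w_i) \wedge w_j .
\]
The two terms on the right have the distinct initial monomials $y_iv_j$ and
$v_iy_j$. So the initial monomial of their sum is one of these. It is standard and
it determines $\{i,j\}$. Hence we obtain $\binom n2$ independent elements of
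$UU+U'U'$.
\end{proof}

\begin{proposition}
\label{prop:notG}
Let $\CA$ be an arrangement in $\BBC^3$ with $\pi(\CA,t) = (1+t)(1+at)^2$ and
$a \ge 2$. Suppose that $\CA$ has three points such that the multiplicities of any
two of them add up to at least $a+4$. Then $A(\CA)$ is not G-quadratic.
\end{proposition}

\begin{proof}
Suppose that it is. By \eqref{eq:I2}, Lemma \ref{lem:join} applies with
$W_0 = V$ and $s_0 = 0$. For each point $p$ we have $V_pV_p = 0$, so $V_p$ is red
or blue, by Lemma \ref{lem:colours}(i). Two of the three given points, say $p$ and
$q$, yield the same colour, say red. Since $\dim(V_p+V_q) \ge a+2$, there are at
least two blue variables in $\ini(V_p+V_q)$. This contradicts
Lemma \ref{lem:colours}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Theorem \ref{thm:family}, the Poincar\'e polynomial has the required form with
$a = 2r+1$. For $i \ne j$, the multiplicities of $p_i$ and $p_j$ add up to
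$2r+4+k_i+k_j \ge a+4$. Now apply Proposition \ref{prop:notG}.
\end{proof}

\begin{example}
\label{ex:rational}
Let $\CA$ be defined by
\[
Q(\CA) = xyz(x^2-y^2)(y^2-z^2)(z^2-x^2)(x-2z)(y-2z).
\]
The first nine lines form the Coxeter arrangement $\CB$ of type $B_3$. Each of the
last two contains a modular point of $\CB$, and they meet on $\ker(x-y)$.
So $A(\CA)$ is Koszul by Theorem \ref{thm:add}, and
$\pi(\CA,t) = (1+t)(1+5t)^2$ by \eqref{eq:poin}. The three coordinate points have
multiplicities $5$, $5$ and $4$. By Proposition \ref{prop:notG}, $A(\CA)$ is not
G-quadratic. This arrangement is the fibre of a modular flat in a supersolvable
arrangement of rank $4$, so its Koszul property can also be obtained by the
method of \cite{LLM}.
\end{example}

\subsection{Lifts along regular Sequences}
\label{ssec:lifts}

From now on $\BBK$ has characteristic $0$. Let $\CA$ be an arrangement of rank $3$
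in $\BBC^3$ and write $\Ab = \Ab(\CA) = \ext V/I$. Let $T = \ext W/J$, let
$Z \subseteq W$ be spanned by a regular sequence, and suppose that $T/ZT = \Ab$.

The natural map from $\ext Z \otimes \Ab$ to the associated graded algebra of $T$
is onto. By \eqref{eq:regular} it is an isomorphism:
\begin{equation}
\label{eq:gr}
\ext^i Z \otimes \Ab \cong Z^iT/Z^{i+1}T \quad \text{for all } i .
\end{equation}
Choose a splitting $W = V \oplus Z$. By \eqref{eq:gr}, for each $\rho \in I_2$
there are unique $\varphi(\rho) \in Z \otimes V$ and $\psi(\rho) \in \ext^2Z$ such
that $\rho = \varphi(\rho) + \psi(\rho)$ in $T$, and
\begin{equation}
\label{eq:J2}
J_2 = \{\rho - \varphi(\rho) - \psi(\rho) \mid \rho \in I_2\}.
\end{equation}
For a plane $P \subseteq V$ let $\ann(P) := \{w \in V \mid wP = 0 \text{ in } \Ab\}$.
Suppose that $\rho \in I_2$ spans $\ext^2P$. Then $\rho \wedge u = 0$ for all
$u \in P$. So $\varphi(\rho)u \in Z^2T$, and \eqref{eq:gr} gives
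\begin{equation}
\label{eq:ann}
\varphi(\rho) \in Z \otimes \ann(P).
\end{equation}

For concurrent lines $H,K,L$ put
\[
\rho(H,K,L) := (a_H-a_L) \wedge (a_K-a_L)
= a_H \wedge a_K + a_K \wedge a_L + a_L \wedge a_H \in I_2 .
\]
A \emph{quadrangle} of $\CA$ is a set $\CC \subseteq \CA$ consisting of the six
lines joining four points, no three of which are collinear. These points are its
\emph{vertices}. The three lines of $\CC$ through a vertex form a \emph{triple} of
$\CC$. The six lines fall into three pairs of opposite lines, which meet in the
three \emph{diagonal points}. Let $P_\CC \subseteq V$ be the plane of all vectors
supported on $\CC$ that have equal coefficients at opposite lines.

\begin{lemma}
\label{lem:ann}
\begin{itemize}
\item[(i)] If $H,K,L$ pass through $p$ and $P = \langle a_H-a_L, a_K-a_L\rangle$,
then $\ann(P) \subseteq V_p$.
\item[(ii)] If $\CC$ is a quadrangle, then $\ann(P_\CC) \subseteq P_\CC$.
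\end{itemize}
\end{lemma}

\begin{proof}
(i). Let $w \in \ann(P)$ and let $N \in \CA$ be a line not through $p$. By
Lemma \ref{lem:local}, applied to $u = a_H - a_L$ at the point $N \cap H$, the
coefficient of $w$ at $N$ is zero.

(ii). Let $w \in \ann(P_\CC)$ and $N \in \CA \setminus \CC$. Some point of $N$ lies
on exactly one line $K$ of $\CC$. Indeed, if $N$ contains a vertex, then it
contains no other vertex and no diagonal point. If it contains no vertex, then it
misses a diagonal point, as the diagonal points of a complex quadrangle are not
collinear. Apply Lemma \ref{lem:local} at this point to some $u \in P_\CC$ with
non-zero coefficient at $K$. It shows that the coefficient of $w$ at $N$ is zero.
The same lemma, applied at the diagonal points, shows that $w$ has equal
coefficients at opposite lines.
\end{proof}

\begin{lemma}
\label{lem:quad}
Let $\CC$ be a quadrangle of $\CA$. There is a function $\lambda : \CC \to Z$ such
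that for each triple $\tau = \{H,K,L\}$ of $\CC$,
\begin{equation}
\label{eq:lift}
\bigl(a_H - a_L + \lambda(H) - \lambda(L)\bigr)
\bigl(a_K - a_L + \lambda(K) - \lambda(L)\bigr) = 0 \quad \text{in } T.
\end{equation}
Equation \eqref{eq:lift} determines the restriction $\lambda^\tau$ of $\lambda$ to
$\tau$ up to an additive constant.
\end{lemma}

\begin{proof}
Name the opposite pairs $\{H,H'\}$, $\{K,K'\}$, $\{L,L'\}$ so that the triples are
\[
\tau_1 = (H,K,L),\quad \tau_2 = (H,K',L'),\quad
\tau_3 = (H',K,L'),\quad \tau_4 = (H',K',L).
\]
Put $\rho_i := \rho(\tau_i)$. Then
\[
\rho_1+\rho_2+\rho_3+\rho_4 =
(a_H+a_{H'}-a_L-a_{L'}) \wedge (a_K+a_{K'}-a_L-a_{L'})
\]
spans $\ext^2P_\CC$. By \eqref{eq:ann} and Lemma \ref{lem:ann}, each
$\varphi(\rho_i)$ is supported on lines through the $i$-th vertex, and
\begin{equation}
\label{eq:sum}
\varphi(\rho_1)+\varphi(\rho_2)+\varphi(\rho_3)+\varphi(\rho_4) \in Z \otimes P_\CC .
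\end{equation}
A line outside $\CC$ contains at most one vertex. So \eqref{eq:sum} shows that
$\varphi(\rho_i)$ is supported on $\tau_i$.

Let $u = a_H - a_L$ and $v = a_K - a_L$. We now know that
$uv = \alpha u + \beta v + \psi$ in $T$, with $\alpha,\beta \in Z$ and
$\psi \in \ext^2Z$. Multiplying by $u$ gives
\[
0 = -\beta uv + \psi u = (\psi - \beta\alpha)u - \beta\psi .
\]
Hence $\psi = \beta\alpha$, by \eqref{eq:gr}, and so $(u-\beta)(v+\alpha) = 0$.
Thus there is a function $\lambda^1$ on $\tau_1$ satisfying \eqref{eq:lift}.
Likewise there are functions $\lambda^i$ on the other $\tau_i$. Expanding
\eqref{eq:lift} gives
\[
\varphi(\rho(H,K,L)) = (\lambda(K)-\lambda(L))a_H + (\lambda(L)-\lambda(H))a_K
+ (\lambda(H)-\lambda(K))a_L ,
\]
which proves the uniqueness statement.

It remains to glue the $\lambda^i$. For $i \ne j$ let
$\varepsilon_{ij} := \lambda^i(N) - \lambda^j(N)$, where $N$ is the line common to
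$\tau_i$ and $\tau_j$. This is a $1$-cochain on the complete graph with vertices
$1,2,3,4$. By \eqref{eq:sum}, the coefficients at $H$ and $H'$ agree, that is,
\[
\lambda^1(K)-\lambda^1(L)+\lambda^2(K')-\lambda^2(L')
= \lambda^3(K)-\lambda^3(L')+\lambda^4(K')-\lambda^4(L).
\]
This says that
$\varepsilon_{13}+\varepsilon_{32}+\varepsilon_{24}+\varepsilon_{41} = 0$.
The other two opposite pairs show that $\varepsilon$ vanishes on the other two
$4$-cycles. In characteristic $0$, the three $4$-cycles span the cycle space of
this graph. So $\varepsilon$ is a coboundary, and after adding constants the
$\lambda^i$ agree on common lines.
\end{proof}

For any function $\mu : \CA \to Z$ we may change the splitting by replacing
$a_H - a_K$ with $a_H - a_K + \mu(H) - \mu(K)$. This replaces each $\lambda^\tau$
by $\lambda^\tau - \mu|_\tau$. We use this freedom to put the relations of $T$ into
a normal form when $\CA = \CA(D)$. The computation resembles that of the Tutte
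group of a matroid, \cite{DW}. We put
\[
e_j := a_{E_{j+2}} - a_{E_{j+1}} \quad \text{and} \quad
u_j^c := a_{H_j^c} - a_{E_{j+1}} \quad (c \in D_j).
\]
These vectors form a basis of $V_{p_j}$.

\begin{proposition}
\label{prop:normal}
Let $\CA = \CA(D)$ with $k_1,k_2,k_3 \ge 1$. For a suitable splitting there is a
function $F : (\BBZ/2r) \setminus \{0\} \to Z$ with $F(-d) = F(d)$ such that $J_2$ is
spanned by the following elements:
\begin{itemize}
\item[(i)] $\rho(\tau)$ for the balanced triples $\tau$;
\item[(ii)] $e_j \wedge u_j^c$ for $c \in D_j$;
\item[(iii)] $u_j^c \wedge u_j^{c'} - F(c-c') \wedge (u_j^c - u_j^{c'})$ for distinct
$c,c' \in D_j$.
\end{itemize}
Moreover, for any three distinct $c,c',c'' \in \BBZ/2r$, the points $F(c-c')$,
$F(c'-c'')$ and $F(c-c'')$ lie on an affine line in $Z$.
\end{proposition}

\begin{proof}
\emph{Step 1: the relations \textup{(i)} and \textup{(ii)}.}
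The points $p_1,p_2,p_3$ and any balanced point are the vertices of a quadrangle.
Every line $H_j^c$ belongs to a balanced triple, since all $k_i$ are positive. So
$\lambda^\tau$ is defined for $\tau = \{E_{j+1},E_{j+2},H_j^c\}$. Put
$w_j(c) := \lambda^\tau(E_{j+1}) - \lambda^\tau(E_{j+2})$. By Lemma \ref{lem:quad},
\[
w_1(c_1)+w_2(c_2)+w_3(c_3) = 0 \quad \text{whenever } c_j \in D_j
\text{ and } c_1+c_2+c_3=0 .
\]
Fix an even $c_1$ and sum over all even $c_2$. This shows that $w_1$ is constant on
the even residues. The same holds for $w_2$ and $w_3$, and the three constants add
up to zero. So by a suitable choice of the $\mu(E_i)$ we may assume that they
vanish. Then for odd $c_j \in D_j$ we get
\[
w_1(c_1) = -w_2(c_2) = w_3(c_3) = -w_1(c_1).
\]
Hence all $w_j$ vanish identically. Next, choose the $\mu(H_j^c)$ so that
$\lambda^\tau$ is constant for each $\tau = \{E_{j+1},E_{j+2},H_j^c\}$. On each of
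the quadrangles above, $\lambda$ is now constant. Therefore the elements in (i)
and (ii) belong to $J_2$.

\emph{Step 2: pairs of lines through $p_j$.}
Let $\{i,j,k\} = \{1,2,3\}$ and let $c \ne c'$ be in $D_j$. Suppose that
$b,b' \in D_k$ satisfy
\begin{equation}
\label{eq:persp}
-b-c = -b'-c' \in D_i .
\end{equation}
Such $b$ and $b'$ always exist. If $c$ and $c'$ have the same parity, choose for
$-b-c$ any element of $D_i$ of that parity. If $c$ is odd and $c'$ is even, choose
any odd $b \in D_k$.

The points $p_j$, $p_k$, $H_j^c \cap H_k^b$ and $H_j^{c'} \cap H_k^{b'}$ are the
vertices of a quadrangle. Two of its triples are balanced, and together they contain
all of its lines except $E_i$. By Step 1, $\lambda$ takes a single value on these five
lines. Let $f$ be this value minus $\lambda(E_i)$. With
$u := a_{H_j^c} - a_{E_i}$ and $u' := a_{H_j^{c'}} - a_{E_i}$, equation
\eqref{eq:lift} reads $(u+f)(u'+f) = 0$, that is, $uu' = f(u-u')$. By (ii), neither
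$uu'$ nor $u-u'$ changes when $E_i$ is replaced by the other coordinate line
through $p_j$. Thus
\[
u_j^cu_j^{c'} = f_j(c,c')(u_j^c - u_j^{c'}) \quad \text{in } T,
\]
where $f_j(c,c') := f$. By \eqref{eq:gr}, this equation determines $f_j(c,c')$, and
$f_j$ is symmetric. Since the same $f$ occurs at the vertex $p_k$, we have
\begin{equation}
\label{eq:f}
f_j(c,c') = f_k(b,b') \quad \text{whenever \eqref{eq:persp} holds.}
\end{equation}

\emph{Step 3: the function $F$.}
If $b,b',c,c'$ are even, then \eqref{eq:persp} just says that $c-c' = b'-b$. So by
\eqref{eq:f} and symmetry, for even $c$ and $c'$ the value $f_j(c,c')$ depends only
on $\pm(c-c')$, and not on $j$. This defines $F$ on the non-zero even residues. If
$c$ and $c'$ are both odd, then the elements $b,b'$ chosen in Step 2 are even, and so
again $f_j(c,c') = F(c-c')$.

Now let $c \in D_j$, $b \in D_k$ and $d$ all be odd, with $j \ne k$. Then
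\eqref{eq:f} gives $f_j(c,c-d) = f_k(b,b+d)$. So $g_j(d) := f_j(c,c+d)$ does not
depend on the odd element $c$, and
\[
g_1(-d) = g_2(d) = g_3(-d) = g_1(d).
\]
Thus the $g_j$ coincide and satisfy $g_j(-d) = g_j(d)$. This defines $F$ on the odd
residues. We have shown that the elements in (iii) lie in $J_2$. By \eqref{eq:I2}
and \eqref{eq:J2}, the elements in (i)--(iii) span $J_2$.

\emph{Step 4: collinearity.}
After a translation we may assume that at least two of $c,c',c''$ are even. After a
further translation by an even residue we may assume that all three lie in $D_1$.
Write $u,v,w$ for $u_1^c,u_1^{c'},u_1^{c''}$, and put $f = F(c-c')$, $g = F(c'-c'')$
and $h = F(c-c'')$. In $T$ we have
\[
(uv)w = fh(u-w) - fg(v-w) \quad \text{and} \quad u(vw) = -gf(u-v) + gh(u-w).
\]
By \eqref{eq:gr} we may compare the coefficients of $w$ in $\ext^2Z$. This gives
$fg+gh+hf = 0$, that is, $(g-f) \wedge (h-f) = 0$.
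\end{proof}

The collinearity condition is of the kind satisfied by the flag functions of
Bogomolov and Tschinkel \cite{BT}. It forces $F$ to have small span.

\begin{lemma}
\label{lem:four}
In Proposition \ref{prop:normal}, suppose that $r$ is prime. Then the values of $F$
span a subspace $Z_0 \subseteq Z$ of dimension at most $4$.
\end{lemma}

\begin{proof}
We may assume that $s_0 := \dim Z_0$ is positive. Choose values $f_1,\ldots,f_{s_0}$
of $F$ that form a basis of $Z_0$. For $i<s_0$ let $Y_i$ be the affine span of
$f_1,\ldots,f_i$, and put $Y_{s_0} := Z_0$. Colour $d \ne 0$ by the least $i$ with
$F(d) \in Y_i$. All $s_0$ colours occur.

In the complete graph on $\BBZ/2r$, give the edge $\{c,c'\}$ the colour of $c-c'$.
Suppose that a triangle had colours $i<j<k$. Then two of its three values of $F$
would be distinct points of $Y_j$. By collinearity the third would lie in $Y_j$ too,
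a contradiction. So Theorem \ref{thm:gallai} applies, to $\BBZ/2r$ and to each of its
non-trivial subgroups $G$. It shows that after discarding two colours, the remaining
edges on $G$ form a disconnected graph. This is a Cayley graph, so the elements of $G$
with the remaining colours lie in a proper subgroup.

Hence a subgroup of prime order carries at most two colours. Every proper subgroup of
$\BBZ/2r$ is trivial or has prime order. Therefore $s_0 \le 4$.
\end{proof}

\subsection{Koszul Algebras that are not LG-quadratic}
\label{ssec:lg}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $\CA = \CA(D)$ and $a = 2r+1$. Suppose that $A(\CA)$ is LG-quadratic. By
\eqref{eq:reduced}, so is $\Ab(\CA)$. Thus we are in the situation of
Section \ref{ssec:lifts} with $T$ G-quadratic. By Theorem \ref{thm:family} and
\eqref{eq:regular}, $\Poin(T,t) = (1+at)^2(1+t)^s$ for some $s$.

Choose the splitting from Proposition \ref{prop:normal}, and put
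$W_0 := V \oplus Z_0$. Then $J_2 \subseteq \ext^2W_0$ and $\dim W_0 = 2a+s_0$, where
$s_0 \le 4$ by Lemma \ref{lem:four}. Colour $\ini(W_0)$ as in Lemma \ref{lem:join}.

Let $\widetilde V_j := V_{p_j} \oplus Z_0$, a space of dimension $m_j+s_0$. The
relations (ii) and (iii) of Proposition \ref{prop:normal} show that
$\widetilde V_j\widetilde V_j \subseteq Z_0\widetilde V_j$. Hence
\begin{equation}
\label{eq:bounds}
\dim \widetilde V_j\widetilde V_j \le 4m_j+6 \quad \text{and} \quad
\dim(\widetilde V_i\widetilde V_i + \widetilde V_j\widetilde V_j) \le 4(m_i+m_j)+6 .
\end{equation}
If $\ini(\widetilde V_j)$ had at least five variables of each colour, then
Lemma \ref{lem:colours}(i) would give $5(m_j-5) \le 4m_j+6$. This is false, as
$m_j > 31$. So $\widetilde V_j$ contains a red or blue subspace $U_j$ of dimension at
least $m_j+s_0-4$, spanned by part of an adapted basis.

Two of $U_1,U_2,U_3$ have the same colour. Say $U_i$ and $U_j$ are red, and put
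$\kappa := k_i+k_j$. Since $U_i \cap U_j \subseteq Z_0$, we have
\[
\dim(U_i+U_j) \ge m_i+m_j+s_0-8 .
\]
There are at most $a+s_0$ red variables. So by \eqref{eq:mi}, the number of blue
variables in $\ini(U_i+U_j)$ is at least $m_i+m_j-a-8 = \kappa-7$. Now
Lemma \ref{lem:colours}(ii) and \eqref{eq:bounds} give
\[
\binom{\kappa-7}{2} \le 4(2r+2+\kappa)+6 .
\]
From $\kappa \ge 2\lfloor r/3 \rfloor$ we get $r \le \frac32\kappa+2$, so the right
hand side is at most $16\kappa+30$. It follows that $\kappa^2-47\kappa-4 \le 0$. But
$r \ge 73$ implies $\kappa \ge 48$, a contradiction.
\end{proof}

\begin{corollary}
\label{cor:rank}
For each $\ell \ge 3$ there are infinitely many complex arrangements of rank $\ell$
whose rational Orlik-Solomon algebras are pairwise non-isomorphic, Koszul and not
LG-quadratic.
\end{corollary}

\begin{proof}
For each prime $r \ge 73$ take $\CA(D)$ as in Theorem \ref{thm:main}(ii); it has
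$4r+3$ lines. Form the product with the Boolean arrangement of rank $\ell-3$. Its
Orlik-Solomon algebra is the tensor product of $A(\CA(D))$ with an exterior algebra,
so it is Koszul. It is not LG-quadratic, because $A(\CA(D))$ is its quotient by a
regular sequence.
\end{proof}

We close by comparing the classes in \eqref{eq:chain}.

\begin{remark}
\label{rem:classes}
Let $\BBK = \BBQ$. Write $\mathcal{SS}$ for the class of supersolvable complex
arrangements, and $\mathcal{LGQ}$ and $\mathcal{K}$ for the classes of those whose
Orlik-Solomon algebra is LG-quadratic and Koszul, respectively.

In \cite{LLM} there are parallel connections of two supersolvable arrangements which
are not supersolvable. By \cite{EF}, the Orlik-Solomon algebra of such a connection is
the quotient of that of the product by one regular element. As the product is
supersolvable, these examples lie in $\mathcal{LGQ}$. Together with
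Theorems \ref{thm:family} and \ref{thm:main}(ii), this gives
\[
\mathcal{SS} \subsetneq \mathcal{LGQ} \subsetneq \mathcal{K}.
\]
We do not know whether an Orlik-Solomon algebra can be LG-quadratic without being
G-quadratic. Also, all arrangements $\CA(D)$ are free, so our results do not decide
whether every member of $\mathcal{K}$ is free.
\end{remark}

\end{document}
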